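# Avoider keeps his graph almost acyclic at bias $1.95n$, but not at bias $1.1n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the strict and monotone $(1:b)$ Avoider–Enforcer games on $K_n$, with $n$ large, we show that Avoider can keep his graph a forest until his last move whenever $b\ge1.95n$. The previous bound was $6n$. Our bound is optimal within a factor $1.78$: for $b\le1.1n$, Enforcer can force any fixed complete minor. We also show that the thresholds of the non-$k$-colourability game have order $n/(k\ln k)$.

## 1. Introduction

Avoider and Enforcer alternately claim free edges of $K_n$, with Avoider starting. Under the *strict* rules they claim exactly $1$ and $b$ edges per move. Under the *monotone* rules [7] they claim at least $1$ and at least $b$ edges. If fewer than $b$ edges remain on Enforcer's turn, he takes them all.

Fix a property that Avoider wants to avoid. For the strict game, $f^-$ is the largest integer such that Enforcer wins for all $b\le f^-$, and $f^+$ is the largest bias for which he wins. The monotone game has a single threshold $f^{\rm mon}$.

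**Previous results.** Hefetz, Krivelevich, Stojaković and Szabó [6] studied the planarity, colourability and minor games. Clemens, Ehrenmüller, Person and Tran [3] proved that for $b\ge200n\ln n$ Avoider can finish with a forest plus at most one edge. They also showed that he can finish the strict game with a forest for some $b\le201n\ln n$.

Forcan [5] recently obtained the first conclusion for all $n\ge2$ and $b\ge6n$. An estimate in the appendix of [5] would allow $21n/4$. In the other direction, the best known bound for forcing a non-planar graph is $b\le0.59n$ [3].

**New results.**

**Theorem 1.** *Let $n$ be sufficiently large and $b\ge1.95n$. Under both sets of rules, Avoider has a strategy that claims one edge per move and never closes a cycle while at least $1.65n$ edges are free. In particular, his graph is a forest after every move except possibly the last.*

*Moreover, for some $b$ with $\lceil1.95n\rceil\le b\le\lceil1.95n\rceil+8$, he can finish the strict game with a forest.*

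**Theorem 2.** *For fixed $t$, sufficiently large $n$ and every $b\le1.1n$, Enforcer can force a $K_t$-minor in Avoider's graph under both sets of rules.*

A forest plus one edge is planar, 3-colourable and $K_4$-minor-free. So for the non-planarity game, the $K_t$-minor game with fixed $t\ge4$, and the game of avoiding two cycles,
$$\lfloor1.1n\rfloor\le f^-,\ f^+,\ f^{\rm mon}\le1.95n .$$
For the cycle and odd cycle games we get $f^-\le1.95n+8$. We do not determine the optimal constant. Theorem 2 does show that it exceeds the value $1$ predicted by random play.

**Theorem 3.** *There are absolute constants $c_1,c_2>0$ such that, for fixed $k\ge3$ and sufficiently large $n$, the non-$k$-colourability game satisfies*
$$\frac{c_1n}{k\ln k}\le f^-,\ f^+,\ f^{\rm mon}\le\frac{c_2n}{k\ln k}.$$

The new part of Theorem 3 is the upper bound. The bounds in [3, 5] do not decrease with $k$.

**Methods.** Theorem 1 uses a potential of Erdős–Selfridge type [4] that counts paths and cycles of all lengths. Forcan's potential corresponds to counting paths with at most one free edge. The difficulty is that Enforcer may hit one long path or cycle many times. Lemma 4(c) shows that this costs essentially only a factor $2$.

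Theorem 2 develops the vertex-isolation idea of [3], using box-game tactics [2]. Enforcer isolates whole components at every scale, guided by an entropy potential.

Notation is local to each section, and $n$ is always sufficiently large.

## 2. Proof of Theorem 1

### 2.1 The potential

Put $p=1/(0.974n)$ and $\eta=10^{-5}$. Let $A$ be a spanning forest, and let $H$ be a set of edges, each joining two different components of $A$. In the game, $A$ is Avoider's graph and $H$ is the set of all such free edges. The other free edges are *internal*.

Let $s(v)$ be the order of the component of $v$ in $A$. Put
$$R=\sum_v s(v),\qquad m(X)=\sum_{uv\in X}s(u)s(v)\quad(X\subseteq H).$$

A path or cycle in $A\cup H$ with $j$ edges in $H$ has *weight* $p^j$. Let $Z$ be the total weight of cycles. Let $S$ be the total weight of directed paths, including one-vertex paths. The paths inside $A$ contribute exactly $R$ to $S$. Define
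$$P=P(A,H)=Z+\eta pS,\qquad \Lambda=P-\eta pR .$$
For $e\in H$, let $w(e)$ be the contribution to $P$ of the paths and cycles through $e$.

**Lemma 4.** *There is an absolute constant $C$ such that the following hold whenever $P\le2$.*

(a) *For $uv\in H$, we have $C^{-1}p^2s(u)s(v)\le w(uv)\le Cp^2s(u)s(v)$.*

(b) *$C^{-1}p^2m(H)\le\Lambda\le Cp^2m(H)$.*

(c) *If $X\subseteq H$ and $D=P(A,H)-P(A,H\setminus X)$, then $\sum_{e\in X}w(e)\le2D+CD^{3/2}$.*

*Proof.* Put $\kappa=1+2/\eta$, so that $1+pS\le\kappa$. Splitting a path at its first $H$-edge shows that the paths starting at $u$ have total weight at most $s(u)(1+pS)\le\kappa s(u)$. Splitting at the first and last $H$-edges shows that the $u$–$v$ paths have total weight at most
$$K(u,v):=\mathbf 1[u,v\text{ lie in the same component}]+\kappa p\,s(u)s(v).$$

So for $uv\in H$, the directed paths through $uv$ weigh at most $2\kappa^2p\,s(u)s(v)$, and the cycles through $uv$ weigh at most $\kappa p^2s(u)s(v)$. Exactly $2s(u)s(v)$ directed paths have $uv$ as their only $H$-edge. This proves (a) and the lower bound in (b). The upper bound in (b) follows from $\Lambda\le\sum_{e\in H}w(e)$.

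For (c), let $D_S$ be the weight of the directed paths meeting $X$. Then
$$2p^2m(X)\le pD_S\le D/\eta. \tag{1}$$
A path or cycle with $k\ge1$ edges in $X$ is counted $k$ times in $\sum_{e\in X}w(e)$ and once in $D$. We must therefore bound the contribution of those with $k\ge3$, each counted $k-2$ times.

*Paths.* Delete an $X$-edge other than the first or the last. This gives an ordered pair of directed paths, both meeting $X$. The pair determines the original path and the deleted edge. So paths contribute at most $\eta p\cdot pD_S^2$.

*Cycles with $k\ge4$.* Orient the cycle and list its $X$-edges cyclically as $e_1,\dots,e_k$. Deleting $e_{i-1}$ and $e_{i+1}$ gives two directed paths, both meeting $X$. List first the one containing $e_i$. This ordered pair determines the cycle and $i$. So these cycles contribute at most $p^2D_S^2$.

*Cycles with $k=3$.* Identify $X$ with its adjacency matrix. These cycles weigh at most $p^3\operatorname{tr}((XK)^3)$. The matrix $K$ is positive semidefinite, so $XK$ has the same eigenvalues as the symmetric matrix $K^{1/2}XK^{1/2}$. Hence
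$$\operatorname{tr}((XK)^3)\le\big(\operatorname{tr}((XK)^2)\big)^{3/2}.$$
Entrywise, $X\le\mathbf 1\mathbf 1^{\mathsf T}$ and $K\mathbf 1=(1+\kappa pR)s\le\kappa^2s$. All entries are nonnegative, so
$$\operatorname{tr}(XKXK)\le(K\mathbf 1)^{\mathsf T}X(K\mathbf 1)\le2\kappa^4m(X).$$
These cycles therefore weigh at most $(2\kappa^4p^2m(X))^{3/2}$.

By (1) and $D\le2$, all three contributions are $O(D^{3/2})$. ∎

### 2.2 The opening

Avoider first joins two isolated vertices of his graph for as long as possible. If the game ends during this opening, we are done. Otherwise, call the first turn at which this is impossible *turn $0$*. At that turn $A$ is a matching and there are no internal free edges.

**Lemma 5.** *At turn $0$ we have $P\le1.63$.*

*Proof.* Suppose that $\alpha n$ vertices are matched and $|H|=xn^2/2$. Suppose that $y^2n^2/2$ edges of $H$ have both ends matched, so $0\le y\le\alpha$. Every free edge has a matched end, and $\alpha n/2$ rounds have been played. Thus
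$$x\le2\alpha-\alpha^2,\qquad x\le1-1.95\alpha. \tag{2}$$

Let $M$ be the adjacency matrix of the multigraph obtained from $H$ by contracting the components of $A$. Listing the components of order two first,
$$M=\begin{pmatrix}M_1&M_2\\M_2^{\mathsf T}&0\end{pmatrix}.$$
The entries of $M_1$ are at most $4$, and those of $M_2$ are at most $2$. So their Frobenius norms are at most $2yn$ and $n\sqrt{x-y^2}$ respectively. The spectral radius $\lambda$ of $M$ is at most that of the $2\times2$ matrix of block norms. Consequently
$$\lambda\le(y+\sqrt x)n\le0.958n,\qquad \operatorname{tr}M^2\le2(x+y^2)n^2\le1.088n^2 .$$
For the numerical bounds, use $y\le\alpha$ together with the first inequality of (2) when $\alpha\le0.272$, and the second when $\alpha\ge0.272$. Each resulting bound is largest at $\alpha=0.272$.

Since $1.088<0.958^2+0.413^2$, convexity applied to the squared eigenvalues gives
$$\operatorname{tr}M^j\le(0.958n)^j+(0.413n)^j\qquad(j\ge2).$$

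A cycle with $j$ edges in $H$ has $j\ge2$. It gives $2j$ closed walks of length $j$ in the multigraph, and each of them determines the cycle. With $\varphi(z)=-\ln(1-z)-z$, we obtain
$$Z\le\sum_{j\ge2}\frac{p^j\operatorname{tr}M^j}{2j}\le\frac12\Big(\varphi\big(\tfrac{958}{974}\big)+\varphi\big(\tfrac{413}{974}\big)\Big)<1.627 .$$

A directed path is determined by its ends and its walk in the multigraph. So if $\mathbf z$ is the vector of component orders,
$$S\le\sum_{j\ge0}p^j\mathbf z^{\mathsf T}M^j\mathbf z\le\frac{2n}{1-958/974}.$$
Thus $pS\le125$, and the lemma follows. ∎

### 2.3 The main stage

From turn $0$ on, **Avoider claims an edge of $H$ that minimises $w$**. If $H$ is empty, he claims any free edge.

A subscript $i$ denotes a value at the start of his turn $i$. Let $w_i$ be the minimum of $w$ at that turn. Let $L_i$ count the edges that were free and internal at one or more of the turns $0,\dots,i$. Put $\Phi_i=P_i+pL_i$. Fix $0<\delta\le0.01$ with $C\sqrt\delta\le0.002$.

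**Lemma 6.** *Suppose that turn $j$ takes place and $|H_i|\ge n/20$ for all $i<j$. Then $\Phi_j\le1.64$. If also $|H_j|\ge n/20$, then $w_j\le\delta p$.*

*Proof.* We use induction on $j$.

*One round.* Let $i<j$. Let $X$ be the set of edges of $H_i$ in Enforcer's reply at turn $i$, and let $y_i$ be the number of other edges in that reply. The game continues, so $|X|\ge b-y_i$. We pass to turn $i+1$ in three steps.

1. Delete $X$ from $H$. This lowers $P$ by some amount $D$.
2. Move Avoider's edge from $H$ to $A$. This raises $P$ by at most $w_i/p$.
3. Delete from $H$ the $L_{i+1}-L_i$ edges that have become internal. Each deletion destroys a cycle of weight $p$.

Thus $\Phi_{i+1}-\Phi_i\le w_i/p-D$. If $D<w_i/p$, then $D\le\delta$, and Lemma 4(c) gives $(b-y_i)w_i\le2.002D$. Since $bp\ge2.002$, in all cases
$$\Lambda_{i+1}-\Lambda_i\le\Phi_{i+1}-\Phi_i\le y_iw_i/2. \tag{3}$$
The first inequality holds because $R_i$ and $L_i$ are nondecreasing.

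*The bound on $\Phi_j$.* For $j=0$ this is Lemma 5. For $j>0$ we have $\sum_{i<j}y_i\le L_{j-1}\le2/p$. So (3) gives $\Phi_j\le1.63+\delta\le1.64$.

*The bound on $w_j$.* Suppose that $|H_j|\ge n/20$. By Lemma 4(a,b) and averaging,
$$w_i\le C^2\Lambda_i/|H_i|\qquad(i\le j). \tag{4}$$
If $|H_j|>n^{3/2}$, this gives $w_j=o(p)$. So assume that $|H_j|\le n^{3/2}$.

By (3) and (4), $\Lambda_{i+1}\le(1+10C^2y_i/n)\Lambda_i$ for $i<j$. As $\sum_{i<j}y_i\le2n$,
$$\Lambda_j\le e^{20C^2}\Lambda_i\qquad(i\le j). \tag{5}$$
It therefore suffices to find one turn $i\le j$ at which $\Lambda_i$ is very small.

Let $J$ be a large constant. The implied constants below do not depend on $J$. For $0\le k\le J$, put $a_k=3^{k-J}/2$, and let $i_k\le j$ be the first turn with $|H|\le n^{2-a_k}$.

By Lemma 4(a) and (4), the edge $uv$ chosen at turn $i$ has $s(u)s(v)=O(n^2/|H_i|)$. So all components at turn $i_k$ have order $O(n^{a_k})$.

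Since $R$ is nondecreasing and $R\le S=O(n)$, some $k<J$ satisfies $R_{i_{k+1}}^2-R_{i_k}^2=O(n^2/J)$. This difference bounds the total increase of the products $s(u)s(v)$ between those two turns. Hence, at turn $i_{k+1}$,
$$m(H)\le n^{2-3a_k}\cdot O(n^{2a_k})+O(n^2/J)=O(n^2/J).$$
Lemma 4(b) and (5) give $\Lambda_j=O(1/J)$. Then (4) gives $w_j/p=O(1/J)$, which is at most $\delta$ if $J$ is large enough. ∎

As long as $|H|\ge n/20$, Avoider closes no cycle. At the first turn with $|H|<n/20$, Lemma 6 shows that the number of free edges is less than
$$n/20+1.64/p<1.65n.$$
This proves the first part of Theorem 1.

For the second part we use a remainder argument, as in [3]. As $b$ runs over the nine stated values, $\binom n2/(b+1)$ decreases in steps of size between $0.13$ and $0.14$. So for one of them its fractional part lies in $[0.85,1)$. In the strict game with this bias, at least $0.85(b+1)>1.65n$ edges are free at every turn of Avoider. He therefore never closes a cycle. ∎

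## 3. Proof of Theorem 2

### 3.1 Reduction to forcing many cycles

Enforcer always claims exactly $b$ edges, or all that remain. He *marks* one edge from each of Avoider's moves after the first. Let $A^*$ be the graph of marked edges. Its *excess* is the number of its edges outside a maximal spanning forest.

**Proposition 7.** *There is an absolute constant $\gamma\in(0,0.2]$ with the following property. Fix $K$ and a function $q=o(n)$, and let $0.4n\le b\le1.1n$. Enforcer can force Avoider to have more than $Kn$ edges, or $A^*$ to have excess at least $\gamma n$. He can do so even if up to $q$ edges of each of his moves are prescribed to him.*

*Proof of Theorem 2 from Proposition 7.* By Mader's theorem [9], there is $K$ such that every graph with $v\ge1$ vertices and at least $Kv$ edges has a $K_t$-minor. So we may assume that Avoider never has more than $Kn$ edges. Put $d=\lceil K/\gamma\rceil$.

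Bednarska and Łuczak [1] showed that $O(n^{(\ell-2)/(\ell-1)})$ edges per move suffice to stop an opponent who claims one edge per move from building a cycle of fixed length $\ell$. So, as in [6, 3], some $q=o(n)$ edges per move keep the girth of $A^*$ above $8d+2$.

If $b<q$, Avoider gets more than $Kn$ edges, so assume $b\ge q$. If $b<0.4n$, then $A^*$ gets at least $(1.25-o(1))n$ edges. If $b\ge0.4n$, apply Proposition 7. In both cases Enforcer obtains girth above $8d+2$ and excess at least $\gamma n$.

We finish with a standard contraction argument (compare [11]). Discard the acyclic components of $A^*$. Choose a maximal set of vertices at pairwise distance more than $2d$. Breadth-first search from this set partitions the vertices into trees of radius at most $2d$. Each tree contains the ball of radius $d$ about its root, and so has at least $d$ vertices.

By the girth condition, contracting these trees creates no loops or parallel edges. The resulting minor has at most $n/d$ vertices and at least $\gamma n$ edges. It therefore has a $K_t$-minor. ∎

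The rest of this section proves Proposition 7. We may assume throughout that Avoider has at most $Kn$ edges and that the excess is below $\gamma n$.

### 3.2 Weights and invariants

For $x\in[0,1]^V$ and $U\subseteq V=V(K_n)$, write $x(U)=\sum_{u\in U}x_u$. Fix distinct labels $\xi(u,v)\in(0,1)$ on the ordered pairs of distinct vertices such that, for all $x,y\in[0,1]^V$,
$$\#\{(u,v):\xi(u,v)\le x_u,\ \xi(v,u)\le y_v\}=x(V)y(V)+O(n^{7/4}). \tag{6}$$
Independent uniform labels work. Indeed, by monotonicity it suffices to treat the $(n+1)^{2n}$ pairs $x,y$ whose coordinates are multiples of $1/n$. For each pair, Hoeffding's inequality bounds the failure probability by $e^{-\Omega(n^{3/2})}$.

Enforcer maintains a weight vector $x$, initially all ones, which he only decreases. Put $m=x(V)$ and
$$G_x=\{uv:\xi(u,v)\le x_u,\ \xi(v,u)\le x_v\}.$$
By (6), $|G_x|=m^2/2+o(n^2)$.

Put $c=0.001$. Choose a constant $W$ so large that $\mu=(eW)^{-1/(1+c)}$ satisfies $\mu W\ge100$. Define the convex function
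$$f(z)=\begin{cases}z\ln z,&0\le z\le W,\\(1+\ln W)z-W,&z>W.\end{cases}$$

A *round* now means a move of Enforcer followed by a move of Avoider. Play is divided into *epochs*, whose number will be bounded by an absolute constant. Between epochs, Enforcer maintains three invariants.

**(I1)** The support of $x$ is partitioned into *blobs*. Each blob $B$ lies in one component of $A^*$ and has weight $x(B)\ge1/20$.

**(I2)** Every free edge lies in $G_x$, and only $o(n^2)$ edges of $G_x$ are not free.

**(I3)** $\displaystyle\Psi:=(1+c)\ln\frac mn+\frac1m\sum_Bf(x(B))\ge0$.

Initially the blobs are single vertices and $\Psi=0$. Since $f(z)\le(1+\ln W)z$, (I3) implies $m\ge\mu n$.

Suppose that at the start of an epoch there are at most $m^2/(5n)$ blobs. By (I2), at least $0.45m^2/n$ further edges will be marked, all with both ends in blobs. The excess then reaches $\mu^2n/4$. We will take $\gamma\le\mu^2/5$, so Enforcer has won.

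It therefore suffices to prove the following. *If there are more than $m^2/(5n)$ blobs, Enforcer can play an epoch that preserves (I1)–(I3) and lowers $m$ by at least a fixed positive multiple of $n$.* Only boundedly many such epochs are possible.

### 3.3 Choosing a weight class

Let $\varepsilon>0$ be a sufficiently small constant. The constants in $O(\varepsilon)$ terms below depend only on $W$.

At most $10m/W\le m^2/(10n)$ blobs weigh more than $W/10$. So at least $\mu^2n/10$ blobs have weight in $[1/20,W/10]$. Put $\sigma_i=(1+\varepsilon)^i/20$, and let $I$ be the largest index with $\sigma_I\le W/10$. For $0\le i\le I$, let $N_i$ count the blobs with weight in $[\sigma_i,\sigma_{i+1})$.

Choose $i$ maximising $\varepsilon^{2i}N_i$. Call these $N=N_i$ blobs *the class*, and put $\sigma=\sigma_i$. Call blobs of weight below $\sigma$ *light*. By the choice of $i$, there are at most $2\varepsilon^2N$ light blobs, and
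$$N\ge\nu n,\qquad\text{where }\nu=\frac{\varepsilon^{2I}\mu^2}{10(I+1)}.$$
We fix $\gamma=\varepsilon^2\nu$.

Define
$$g(z)=f(z)-z\ln\sigma,\qquad E=\sum_Bg(x(B)),\qquad \ell=\frac Em,\qquad r=\frac b{\sigma m}.$$
Thus $r$ is roughly the number of blobs of the class that Enforcer can isolate in one move.

By (I3), $\ell\ge\ln(n/(\sigma m))\ge\ln(r/1.1)$. Also $g\ge0$ on $[\sigma,\infty)$, $g\ge-\sigma$ everywhere, and $\sigma N\le m$. Hence
$$\ell\ge\max\{0,\ln(r/1.1)\}-2\varepsilon^2. \tag{7}$$

Let primes denote values after the epoch, with $\sigma$ unchanged, and put $\Delta=m-m'$. Since $\ln(m'/m)\ge-\Delta/m'$,
$$m'(\Psi'-\Psi)\ge E'-E+(\ell-1-c)\Delta. \tag{8}$$

**The case $r>4$.** Enforcer sets the weights of $\lfloor N/2\rfloor$ blobs of the class to zero. Alongside the prescribed edges, he claims all free edges meeting these blobs, and he completes his last move arbitrarily. He leaves all other blobs unchanged.

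Then (I1) and (I2) persist. We have $E'-E\ge-\varepsilon\Delta$ and $\ell>1.2$, so (8) gives (I3). Also $\Delta\ge\nu n/50$, as required.

From now on assume $r\le4$. In particular $\sigma\ge b/(4n)\ge1/10$.

### 3.4 Schedules

To *trim a blob by $\theta$* is to lower each of its vertex weights by $\theta$ times that weight's value at the start of the epoch. Enforcer claims all free edges that thereby leave $G_x$. The *cost* of this operation is $\theta$. To *kill* a blob is to trim it to weight zero.

A blob is *untouched* if it meets no edge marked in this epoch. It is *fresh* if, in addition, Enforcer has not yet used it in this epoch.

A *schedule* repeats one of the batches below, using blobs of the class. Some batches begin by choosing fresh blobs as *boxes*. In the first move of such a batch, Enforcer also claims all free edges between its boxes. Each marked edge then touches at most one box of the batch.

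**Batch $\mathsf P_j$** (one round). Kill $j$ fresh blobs.

**Batch $\mathsf Q_j$** ($j+1$ rounds). Choose $2j$ boxes and trim each by $1/(2j+1)$. In each of the next $j$ rounds, kill one untouched box. Before the $i$-th kill, at least $2j-(2i-1)\ge1$ untouched boxes remain.

**Batch $\mathsf R_j$** ($j\ge2$ rounds). Put $\rho=\big(2\sum_{i=2}^{j+1}1/i\big)^{-1}$. Choose $j+1$ boxes and call them active. In each of the first $j-1$ rounds, kill one fresh blob and trim the active boxes equally, at total trimming cost $\rho$. After Avoider's reply, deactivate one box, choosing the touched one if there is one. In round $j$, kill the two remaining active boxes. Each of them has already been trimmed by $\rho\sum_{i=3}^{j+1}1/i=(1-\rho)/2$.

Only untouched blobs are killed. All rounds of a batch have the same cost $r_0$. Let $a$ be the total trimming of the boxes that are not killed, divided by the number of rounds. For $\mathsf P_j$, $\mathsf Q_j$ and $\mathsf R_j$ respectively,
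$$(r_0,a)=(j,0),\qquad\Big(\frac{2j}{2j+1},\frac{j}{(2j+1)(j+1)}\Big),\qquad\Big(1+\rho,\ \rho-\frac1j\Big).$$

Put
$$\Gamma(a)=(2-a)\ln(2-a),\qquad h(r)=r\big(2-\max\{0,\ln(r/1.1)\}\big).$$
The function $h$ increases up to $r=1.1e$, where it takes its maximum value $1.1e$. Enforcer chooses his schedule from this table.

| range of $r$ | batch | $r_0$ | $a$ | $r_0+\Gamma(a)\ge$ | $h(r)\le$ |
|---|---|---|---|---|---|
| $(0,0.68]$ | $\mathsf P_0$ | 0 | 0 | 1.386 | 1.360 |
| $(0.68,0.87]$ | $\mathsf Q_1$ | 2/3 | 1/6 | 1.777 | 1.740 |
| $(0.87,1.02]$ | $\mathsf Q_3$ | 6/7 | 3/28 | 2.064 | 2.040 |
| $(1.02,1.295]$ | $\mathsf P_1$ | 1 | 0 | 2.386 | 2.379 |
| $(1.295,1.35]$ | $\mathsf R_7$ | 621/481 | 499/3367 | 2.432 | 2.424 |
| $(1.35,1.4]$ | $\mathsf R_5$ | 39/29 | 21/145 | 2.491 | 2.463 |
| $(1.4,1.48]$ | $\mathsf R_4$ | 107/77 | 43/308 | 2.544 | 2.521 |
| $(1.48,1.62]$ | $\mathsf R_3$ | 19/13 | 5/39 | 2.634 | 2.613 |
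| $(1.62,2.01]$ | $\mathsf R_2$ | 8/5 | 1/10 | 2.819 | 2.809 |
| $(2.01,4]$ | $\mathsf P_2$ | 2 | 0 | 3.386 | 2.991 |

In every row, either $r_0=0$ or $r-r_0>0.003$. No surviving box is trimmed by more than $0.36$. Finally,
$$r_0+\Gamma(a)-h(r)\ge0.007. \tag{9}$$

### 3.5 Playing the epoch

The epoch lasts $T=\varepsilon N+O(1)$ rounds, a whole number of batches. Set aside $\lfloor N/2\rfloor$ blobs of the class as a *reserve*. The schedule uses only the others.

Fix $0\le\theta<\theta'\le1$, and let $x$ be the weight vector at the start of the epoch. Lowering the weights on a blob $B$ from $\theta'x$ to $\theta x$ removes at most
$$\#\{(u,v):u\in B,\ \theta x_u<\xi(u,v)\le\theta'x_u,\ \xi(v,u)\le x_v\}$$
edges. By (6), the sum of these counts over any family of blobs with union $U$ is $(\theta'-\theta)x(U)m+O(n^{7/4})$. So the count exceeds $(\theta'-\theta)x(B)m+n^{7/8}$ for only $o(n)$ blobs.

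Enforcer excludes these blobs from the schedule, for each of the finitely many pairs $\theta,\theta'$ that it uses. He also excludes the $o(n)$ blobs with more than $n^{1/4}$ vertices. At most $5T$ blobs are used or touched in the epoch, so fresh blobs never run out.

In each move, the schedule, the edges between boxes and the prescribed edges require at most
$$r_0(1+\varepsilon)\sigma m+o(n)<b$$
edges. To reach exactly $b$, Enforcer continuously lowers all reserve weights by a common factor. He claims each free edge just before it leaves $G_x$. Since the labels are distinct, ties involve at most $n$ edges.

The reserve factor stays above $1/2$. Otherwise $G_x$ would have lost at least $\sigma Nm/10$ edges, all but $o(n^2)$ of them claimed in this epoch. But only $bT+O(n)\le4\varepsilon\sigma Nm+O(n)$ edges are claimed in the epoch.

At the end of the epoch, merge the surviving blobs along the $T$ newly marked edges. Every surviving blob of the class keeps weight at least $\sigma/2\ge1/20$, so (I1) holds. The newly claimed edges that remain in $G_x$ number $o(n)$ per round, plus $O(n)$ in total. So (I2) holds.

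### 3.6 The potential increases

By (I2), $m^2-m'^2=2bT+o(n^2)$. Hence
$$\Delta=\sigma T(r+O(\varepsilon)), \tag{10}$$
and $\Delta$ is at least a fixed positive multiple of $n$. It remains to verify (I3), for which we estimate $E'-E$.

*Reserve and killed blobs.* The schedule removes weight $\sigma T(r_0+O(\varepsilon))$. So the reserve loses weight $\sigma T(r-r_0+O(\varepsilon))$, and its common factor is $1-O(\varepsilon)$. The derivative of $g$ is $1+O(\varepsilon)$ in this range. Shrinking the reserve therefore changes $E$ by $-\sigma T(r-r_0+O(\varepsilon))$. Since $g(\sigma)=0$, removing the killed blobs changes $E$ by $O(\varepsilon T)$.

*Surviving boxes and merges.* Consider a final blob with $k$ non-light constituents. Let their weights be $z_1,\dots,z_k$, measured after shrinking the reserve but before trimming the boxes. Then $z_i\ge(1-O(\varepsilon))\sigma$. Let $\sigma\alpha$ be the total weight trimmed from its boxes, so $\alpha\le0.4k$.

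The function $g$ is convex and $g(0)=0$, so it is superadditive. We may therefore ignore light constituents in a lower bound. If $k\le1$, the change in $E$ is at least $-(1+\varepsilon)\sigma\alpha$. If $k\ge2$, it is at least
$$g\Big(\sum_iz_i-\sigma\alpha\Big)-\sum_ig(z_i)\ \ge\ g(\sigma(k-\alpha))-O(\varepsilon k).$$
Here the left side is nondecreasing in each $z_i$, by convexity and because $\sum_{j\ne i}z_j\ge\sigma\alpha$.

Put $\zeta=2-a$ and $\beta=1+\ln\zeta$. Then $\beta\ge1$ and $0<2\beta-\zeta\le\beta$. The tangent to $g$ at $\sigma\zeta\le W$ gives, for $k\ge2$,
$$g(\sigma(k-\alpha))\ge\sigma\big(\beta(k-\alpha)-\zeta\big)\ge\sigma\big((2\beta-\zeta)(k-1)-\beta\alpha\big).$$

Now sum over the final blobs. We have $\sum\alpha=T(a+O(\varepsilon))$. All $T$ newly marked edges have both ends in surviving blobs, and fewer than $\gamma n$ of them close a cycle in $A^*$. Hence
$$T\ge\sum\max\{k-1,0\}\ge T-\gamma n-2\varepsilon^2N=(1-O(\varepsilon))T.$$
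So the surviving boxes and the merges together raise $E$ by at least
$$\sigma T\big(2\beta-\zeta-\beta a-O(\varepsilon)\big)=\sigma T\big(\Gamma(a)-O(\varepsilon)\big).$$

Combining these estimates with (7)–(10),
$$m'(\Psi'-\Psi)\ge\sigma T\big(r_0+\Gamma(a)-h(r)-cr-O(\varepsilon)\big)\ge\sigma T\big(0.003-O(\varepsilon)\big)>0 .$$
Thus (I3) is preserved. This proves Proposition 7 and Theorem 2. ∎

## 4. Proof of Theorem 3

**Upper bound.** We show that, for every sufficiently large constant $D$ and all $b\ge n/D$, Avoider can keep his chromatic number $O(D/\ln D)$. Taking $D$ to be a small constant multiple of $k\ln k$ proves the bound for large $k$. Theorem 1 covers the remaining $k\ge3$.

Fix a strategy of Enforcer, and let Avoider claim one uniformly random free edge per move. The game is finite with perfect information, so it suffices that he succeeds with positive probability.

Let $A$ consist of the edges he claims while more than $b$ edges are free. This omits at most one edge, which costs at most one colour. At the $j$-th last of these moves, at least $jb$ edges are free. So for a fixed set of at most $y\le n^2$ edges, the conditional probabilities of choosing from it sum to at most
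$$\int_0^{n^2/b}\min\Big\{1,\frac y{zb}\Big\}\,dz=\frac yb\Big(1+\ln\frac{n^2}y\Big)=:\mu(y).$$
The number $Y$ of its edges in $A$ therefore satisfies $\mathbb E e^{\theta Y}\le\exp((e^\theta-1)\mu(y))$ for $\theta\ge0$. Hence
$$\Pr(Y\ge z)\le(e\mu(y)/z)^z\qquad(z\ge\mu(y)). \tag{11}$$

For a set $U$ of $u=\alpha n$ vertices,
$$\mu(u^2)\le uD\alpha\big(1+2\ln(1/\alpha)\big)\le2uD\sqrt\alpha.$$
By (11), $U$ spans more than $(8+20D\alpha^{1/4})u$ edges with probability at most $(\alpha^{1/4}/e)^{8u}$. There are at most $(e/\alpha)^u$ such sets. So with probability at least $0.99$,
$$e(A[U])\le\big(8+20D(|U|/n)^{1/4}\big)|U|\quad\text{for all }U. \tag{12}$$
Taking $y=z=3$ in (11) shows that the expected number of triangles is $O(\ln^3n)$. So with positive probability, (12) holds and at most $\sqrt n$ vertices lie in triangles.

Let $U_0$ be the set of vertices in no triangle. Put $d_i=32+80D2^{-i/4}$, and let $U_{i+1}$ be the set of vertices of degree more than $d_i$ in $A[U_i]$. By (12) and induction, $|U_i|\le2^{-i}n$.

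Johansson's theorem (see [10]) states that triangle-free graphs of maximum degree at most $d$ have chromatic number $O(d/\ln d)$. Put $I=\lceil4\log_2D\rceil+1$. The sets $U_i\setminus U_{i+1}$ with $i<I$ can then be coloured with disjoint palettes of total size
$$\sum_{i<I}O(d_i/\ln d_i)=O(D/\ln D).$$
At most $n/D^4$ vertices remain. By (12), they induce a $56$-degenerate graph, so $57$ further colours suffice.

**Lower bound.** This is the known potential argument of [8] (see also [6]), included to cover both sets of rules. Let $u=\lceil n/k\rceil$ and $b\le n/(5k\ln(ek))$. Give each $u$-set that contains no edge of Avoider the weight $(1+1/b)^{-j}$, where $j$ is its number of free edges. The initial total weight is at most
$$(ek)^ue^{-u(u-1)/(4b)}=o(1).$$

The *load* of a free edge is the total weight of the sets containing it. Enforcer claims $b$ edges one at a time, each of minimum load. Each claim raises the total by that load divided by $b$. Loads do not decrease during his move, so Avoider's next edge cancels the whole increase.

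Enforcer's last move multiplies the total by at most $e$, so the final total is below $1$. Hence Avoider's graph has no independent $u$-set, and it is not $k$-colourable. ∎
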